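# Cross-section correlations of photoexcited quantum systems: the statistical scattering model at finite size and without Gaussian matrix elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** The correlation function of the total photodissociation cross section is known in closed form for an infinitely large Hamiltonian from the Gaussian orthogonal ensemble [Gorin T, Mehlig B and Ihra W 2004 *J. Phys. A* **37** L345]. We show that this formula holds for every real Wigner matrix of finite dimension $N$, with arbitrary fixed couplings, up to an error $O(N^{-1+\epsilon})$ after energy averaging at any fixed resolution. Its parameters must be computed from an optical reaction matrix that contains an explicit skewness term of order $N^{-1/2}$. The same estimate holds for all correlation functions of partial cross sections and scattering amplitudes, and the exponent $-1$ is sharp.

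---

A molecule or an atom that absorbs a photon above its break-up threshold may fall apart at once, or may first be trapped in one of many quasi-bound states. The two paths interfere. If the trapped motion is chaotic, the cross section fluctuates on the scale of the resonance spacing.

Fyodorov and Alhassid [1] calculated these fluctuations for indirect decay, and direct paths were added in [2]. Gorin, Mehlig and Ihra [3] mapped the problem onto a scattering matrix with an extra channel. They obtained the correlation function at arbitrary coupling from the Verbaarschot–Weidenmüller–Zirnbauer (VWZ) integral [4], and Gorin [5] allowed the dipole vector to overlap with the channel vectors. The formulae of [3, 5] are for the Gaussian orthogonal ensemble (GOE) in the limit $N\to\infty$. Supersymmetry arguments extend scattering correlations to invariant non-Gaussian ensembles and to deterministic-plus-Gaussian Hamiltonians [6], again in the limit and without error bounds (see the review [7]).

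For closed systems with independent matrix elements, the universality of levels [8] and of eigenvectors [9] is rigorously known. Quantitative versions include the rate $N^{-1/2+\epsilon}$ for level spacings [10] and rates for eigenvectors [11]. Loop equations have recently given another route to level statistics [12]. A cross section, however, depends jointly on all levels and on their overlaps with fixed vectors.

How accurate, then, is the formula of [3] for a finite, non-Gaussian system? We show that all microscopic information enters through the mean reaction matrix, up to an error $N^{-1+\epsilon}$. To our knowledge this is the first error bound for the formula, even for the GOE. The proof has two parts. A Ward identity shows that a perturbation of finite rank only changes the mean reaction matrix, and this reduces a Wigner matrix to the GOE. A second identity compares Gaussian matrices of sizes $N$ and $N+1$.

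Several ideas are borrowed. That local perturbations act through phase shifts is familiar from parametric level statistics [13]. Higher cumulants have been absorbed in a shift, and unpaired indices exploited, at the spectral edge [14]. The skewness term in the mean resolvent occurs in the theory of outliers [15]. The comparison of sizes is related to the transport maps of [16].

Let $H$ be a real symmetric $N\times N$ *Wigner matrix*. By this we mean that the entries $H_{ab}$, $a\le b$, are independent and centred, with variance $1/N$ off the diagonal and $s/N$ on it ($s>0$ fixed), and that each moment of $\sqrt N H_{ab}$ is bounded uniformly. The entries may be discrete and need not be identically distributed. Put $\kappa_{ab}=N^{3/2}\langle H_{ab}^3\rangle$ for $a\neq b$, and $\kappa_{aa}=0$.

The number $M$ of channels is fixed. The $N\times M$ coupling matrix $W$ and the dipole amplitudes $\alpha^{\rm in},\alpha^{\rm out}$ are real, deterministic and of bounded norm. Let the $n\le M+1$ orthonormal columns of $V$ span $\alpha^{\rm in}$ and the columns of $W$, and write

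$$\alpha^{\rm in}-i\pi W\alpha^{\rm out}=Vq,\qquad \pi WW^T=V\Gamma V^T .$$

With $G(z)=(H-z)^{-1}$, the total cross section of [2, 3] is

$$\sigma(z)=\|\alpha^{\rm out}\|^2+\frac1\pi\,{\rm Im}\;q^T(1-iK\Gamma)^{-1}Kq,\qquad K(z)=V^TG(z)V. \tag{1}$$

An imaginary part of $z$ represents a Lorentzian energy resolution. For $|E|<2$ set

$$\mu=\sqrt{1-E^2/4},\qquad m=-E/2+i\mu,\qquad \Delta=\pi/(N\mu),$$

so that $\Delta$ is the mean level spacing. Fix $\zeta_1,\dots,\zeta_p$ in the upper half plane and let $z_j=E+\zeta_j\Delta$.

Call a function $F(E;K_1,\dots,K_p)$ *admissible* if:

- it vanishes for $E$ outside a compact subset of $(-2,2)$;
- it is smooth on complex symmetric matrices with ${\rm Im}\,K_j\ge0$;
- it and each of its derivatives are bounded by polynomials in the $\|K_j\|$.

For ${\rm Im}\,K\geq0$ we have $\|(1-i\Gamma^{1/2}K\Gamma^{1/2})^{-1}\|\le1$. Hence any product of cross sections (1), partial decay amplitudes, $S$-matrix elements and their conjugates is admissible, once multiplied by a smooth energy window.

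**Theorem.** *There is a limiting average $\langle\cdot\rangle_\star$ over matrices $\Xi_1,\dots,\Xi_p$, depending only on $n$ and the $\zeta_j$, with the following property. Define real symmetric matrices $R$ and $A>0$ by*

$$K_{\rm opt}(E)=m\,\mathbf 1-N^{-3/2}m^4\,V^T\kappa V=R+iA^2 . \tag{2}$$

*Then, for every Wigner matrix, every $V$ with orthonormal columns, every admissible $F$ and every $\epsilon>0$,*

$$\int dE\,\big\langle F(E;K(z_1),\dots,K(z_p))\big\rangle=\int dE\,\big\langle F(E;R+A\Xi_1A,\dots,R+A\Xi_pA)\big\rangle_\star+O(N^{-1+\epsilon}). \tag{3}$$

*The estimate is uniform in $V$, and depends on $H$ and $F$ only through $s$ and the stated bounds.*

Since $\|\kappa\|=O(N)$, the second term of (2) is $O(N^{-1/2})$, so $A$ exists for large $N$.

We begin the proof with notation and two known estimates. Write $X\lesssim Y$ if $|X|\le C_\epsilon N^\epsilon Y$ for every $\epsilon>0$. An *observable* $\Psi$ is an admissible function of the matrices $U^TG(z_j)U$, where the deterministic real matrix $U$ has a bounded number of columns (*ports*) of bounded norm. Its $c$-th row is $U_c$. We abbreviate $\overline\Psi=\int dE\,\langle\Psi\rangle$.

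The derivative $\partial_{ab}\Psi$ with respect to $H_{ab}=H_{ba}$ is again an observable, with the coordinate vectors $e_a,e_b$ among its ports. Derivatives with respect to entries of $U$ are observables too.

The following hold with probability at least $1-N^{-k}$, for any fixed $\epsilon$ and $k$ and large $N$.

- *Isotropic local law* [17]. For deterministic unit vectors $x,y$, for ${\rm Re}\,z$ in the bulk and $N^{-1+\epsilon}\le{\rm Im}\,z\le1$, one has $|x^TG(z)y-m(z)x^Ty|\le N^\epsilon(N\,{\rm Im}\,z)^{-1/2}$. Here $m(z)$ is the Stieltjes transform of the semicircle law.
- *Rigidity* [18]. The number of levels below $\lambda$ differs from $\nu_N(\lambda)=\frac N\pi\int_{-2}^\lambda\mu\,dE$ by at most $N^\epsilon$, for all $\lambda$. We take $\nu_N$ constant outside $[-2,2]$.

The normalisation in these references differs from ours by a harmless factor $1+O(1/N)$.

Since $\eta\,{\rm Im}\,x^TG(E+i\eta)x$ increases with $\eta$, the local law and polarisation give $|x^TG(z_j)y|\le N^\epsilon$ with the same probability. By the resolvent expansion, this bound survives a change of one entry by $N^{-1/4}$. Also $\|G(z_j)\|=O(N)$ always. Therefore $\langle|\Psi|\rangle\lesssim1$, and the cumulant expansion [19] applies. For $a\ne b$,

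$$\langle H_{ab}\Psi\rangle=\frac1N\langle\partial_{ab}\Psi\rangle+\frac{\kappa_{ab}}{2N^{3/2}}\langle\partial_{ab}^2\Psi\rangle+O(N^{-2+\epsilon}). \tag{4}$$

For a Gaussian entry the first term is exact.

Now replace a chosen set of entries by $\sqrt t\,H_{ab}+\sqrt{1-t}\,H^{\rm GOE}_{ab}$, and let $c_r^{ab}(t)$ be their cumulants. The same expansion gives

$$\frac{d}{dt}\langle\Psi\rangle_t=\sum_{\text{chosen }a\le b}\Big[\sum_{r=2}^{r_0}\frac{\dot c_r^{ab}}{r!}\langle\partial_{ab}^r\Psi\rangle_t+O(N^{-(r_0+1)/2+\epsilon})\Big]. \tag{5}$$

Here $\dot c_r^{ab}=O(N^{-r/2})$, and $\dot c_2^{ab}=0$ for $a\ne b$. All interpolating ensembles are Wigner matrices.

Let $\langle\cdot\rangle_I$ be the average in which the off-diagonal entries of the rows in $I$ are made Gaussian. Call $\Psi$ *odd in $e_a$* if it changes sign when that port is replaced by $-e_a$.

**Lemma 1.** *Let $\Psi$ have ports $(U,e_a,e_b)$ with $a\ne b$. Let $I\subset\{a,b\}$ and $\omega_c=N^{-1/2}+|U_c|$.*

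(i) $\langle\Psi\rangle-\langle\Psi\rangle_I\lesssim N^{-1}$.

(ii) *If $\Psi$ is odd in $e_a$, then $\langle\Psi\rangle\lesssim\omega_a$.*

(iii) *If $\Psi$ is odd in both $e_a$ and $e_b$, then $\langle\Psi\rangle\lesssim\omega_a\omega_b$ and $\langle\Psi\rangle-\langle\Psi\rangle_{\{a,b\}}\lesssim N^{-1}(\omega_a+\omega_b)$.*

*Proof.* Note that $\sum_c\omega_c=O(\sqrt N)$. By (5),

$$\langle\Psi\rangle-\langle\Psi\rangle_I\lesssim N^{-3/2}+\sum_{i\in I}\sum_{c\ne a,b}\sup_t\Big(N^{-3/2}|\langle\partial_{ic}^3\Psi\rangle_t|+N^{-2}|\langle\partial_{ic}^4\Psi\rangle_t|\Big). \tag{6}$$

The right side is $\lesssim N^{-1/2}$.

For $a\in I$, the reflection $1-2e_ae_a^T$ preserves $\langle\cdot\rangle_I$ and reverses both $e_a$ and $U_a$. If $\Psi$ is odd in $e_a$, then $\langle\Psi\rangle_I$ is therefore an odd function of $U_a$, and so $\lesssim|U_a|$. This proves (ii).

The observable $\partial_{ic}^3\Psi$ is odd in $e_c$. Inserting (ii) in (6) proves (i).

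In case (iii), the two reflections give $\langle\Psi\rangle_{\{a,b\}}\lesssim|U_a||U_b|$, and (i) yields the first claim. Finally, $\partial_{ac}^3\Psi$ is odd in $e_b$ and $e_c$, while $\partial_{ac}^4\Psi$ is odd in $e_b$. Their averages are $\lesssim\omega_b\omega_c$ and $\lesssim\omega_b$, and likewise with $a$ and $b$ exchanged. Now (6) gives the second claim. ∎

We turn to the Ward identity. Let $I$ consist of one or two indices, and let $V$ be any matrix of ports. Split off the rows in $I$:

$$H=\begin{pmatrix}h&B^T\\B&H'\end{pmatrix},\qquad V=\begin{pmatrix}v\\V'\end{pmatrix}.$$

Regard $v$ as a variable. Add a real symmetric matrix $D$ to the block $h$, and a real symmetric matrix $Y$ to each reaction matrix:

$$f(D,v,Y)=F\big(E;\,\{Y+V^T(H+D-z_j)^{-1}V\}_j\big).$$

Write $f_1\simeq f_2$ if each Taylor coefficient of $\int dE\,\langle f_1-f_2\rangle_I$ at $(D,v,Y)=0$ is $\lesssim N^{-1}$. Smooth functions of $E$ can be absorbed in $F$, so the relations below may be multiplied by smooth functions of $(E,D,v,Y)$.

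**Lemma 2.** *There are real matrices $Q$ and $Z=Z^T$, smooth in $(E,D)$ for small $D$, such that*

$$f(D,v,0)\simeq f(0,Qv,v^TZv),\qquad Z+m\,Q^TQ=(D+m^{-1})^{-1}. \tag{7}$$

*Proof.* Let $X$ be real symmetric, put $\tilde h=h+D$, and denote by $\partial_B[C]$ the derivative with respect to $B$ in the direction $C$, and similarly for the other blocks. The function $f$ is invariant under simultaneous rotations of $H+D$ and $V$. The rotation generated by $\begin{pmatrix}0&-XB^T\\BX&0\end{pmatrix}$ gives

$$\begin{aligned}0={}&-\partial_D[\{X,B^TB\}]f-\partial_v[XB^TV']f+\big(\partial_{H'}[2BXB^T]-\partial_B[H'BX]\big)f\\&+\partial_B[BX\tilde h]f+\partial_{V'}[BXv]f. \end{aligned}\tag{8}$$

We average the five terms in turn. Taylor coefficients of $f$ are observables, so each estimate applies to them. The block $B$ is Gaussian, and thus

$$\langle B_{ci}B_{dj}\Psi\rangle_I=N^{-1}\delta_{cd}\delta_{ij}\langle\Psi\rangle_I+N^{-2}\langle\partial_{ci}\partial_{dj}\Psi\rangle_I .$$

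The first term of (8) is therefore $\simeq-2\partial_D[X]f$.

In the second term, one integration by parts produces $N^{-1}\sum_cV'_{c\alpha}\partial_{ci}$. The sum is a derivative along a rank-two matrix built from ports, so this term is $\simeq0$.

For the third term put $f_{cd}=\sum_{i,j\in I}X_{ij}\partial_{ci}\partial_{dj}f$ for $c,d\notin I$. Integration by parts in $B$ gives the average

$$\frac{2\,{\rm tr}X}{N}\sum_c\langle\partial_{cc}f\rangle_I+\frac2{N^2}\sum_{c\le d}\langle\partial_{cd}f_{cd}\rangle_I-\frac1N\sum_{c,d}\langle H_{cd}f_{cd}\rangle_I. \tag{9}$$

In the last two sums the terms $c=d$ contribute $\lesssim N^{-1}$. For $c\neq d$ we use (4). Its leading term cancels the middle sum, and its remainder contributes $\lesssim N^{-1}$. Its skewness term contains $\partial_{cd}^2f_{cd}$, which is odd in $e_c$. By Lemma 1(ii) this contributes $\lesssim N^{-5/2}\sum_{c,d}\omega_c\lesssim N^{-1}$.

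The first sum in (9), completed by the terms $c\in I$, generates a common shift of all $z_j$. It differs from $-df/dE$ by terms of size $\lesssim1$, because $\Delta'(E)=O(1/N)$ and $\partial_zG=G^2$ is a sum of $N$ products of resolvent entries. The total derivative integrates to zero. Hence the third term is $\simeq0$.

For the last two terms we use exact identities for $K_j=V^T(H+D-z_j)^{-1}V$:

$$\partial_B[BX\tilde h]K_j=-\partial_D[2\tilde hX\tilde h-z_j\{X,\tilde h\}]K_j-\partial_v[\tilde hXv]K_j,$$

$$\partial_{V'}[BXv]K_j=2v^TXv-\partial_v[(\tilde h-z_j)Xv]K_j .$$

The first expresses the invariance of $K_j$ under $H+D-z_j\to O^T(H+D-z_j)O$, $V\to O^TV$, for the invertible matrix $O={\rm diag}(1+\tau X\tilde h,1)$. The second follows by applying $H+D-z_j$ to $\binom{Xv}{0}$.

We may replace $z_j$ by $E$, since $z_j-E=O(1/N)$. We may also replace $\tilde h$ by $D$, since $h$ is centred with variance $O(1/N)$. With $J=D-E/2$, equation (8) becomes

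$$\big(\partial_D[JXJ+\mu^2X]+\partial_v[JXv]-\partial_Y[v^TXv]\big)f\simeq0. \tag{10}$$

The vector field in (10) conserves $Y+v^T\mathcal Mv$, where $\mathcal M=(J-i\mu)^{-1}=(D+m^{-1})^{-1}$. Indeed, the derivative of this quantity is

$$v^T\big[-X+XJ\mathcal M+\mathcal MJX-\mathcal M(JXJ+\mu^2X)\mathcal M\big]v,$$

which vanishes because $J\mathcal M=\mathcal MJ=1+i\mu\mathcal M$.

The map $X\mapsto JXJ+\mu^2X$ is the identity at $D=0$. For small $D$ we can therefore choose $X$ so that the flow follows $D_t=(1-t)D$. This flow fixes the origin, is linear in $v$, and changes $Y$ by a quadratic form in $v$. Integrating (10) over $0\le t\le1$ gives the first relation in (7). The conservation law gives the second. ∎

We now compare $H$ with the GOE, using (5) for all entries with $r_0=5$. The remainders sum to $\lesssim N^{-1}$.

Take $I=\{a,b\}$, where $a=b$ is allowed, and let $D$ have the single independent entry $D_{ab}=\gamma$. Then $\partial_{ab}^rF=\partial_\gamma^rf(D,v,0)$ at $\gamma=0$. Its average $\langle\cdot\rangle_I$ is even in $v$, as reflection of all rows in $I$ shows. At $v=0$ the right side of the first relation in (7) does not depend on $D$. With Lemma 1(i) we obtain

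$$\overline{\partial_{ab}^rF}\lesssim N^{-1}+|V_a|^2+|V_b|^2\qquad(r\ge1).$$

Since $\sum_a|V_a|^2=O(1)$, all diagonal terms of (5), and all off-diagonal terms with $r\ge4$, contribute $\lesssim N^{-1}$. Only the skewness remains:

$$\overline F-\overline F^{\,\rm GOE}=\frac1{6N^{3/2}}\sum_{a<b}\kappa_{ab}\int_0^1d(t^{3/2})\int dE\,\langle\partial_{ab}^3F\rangle_t+O(N^{-1+\epsilon}). \tag{11}$$

By Lemma 1(iii), the average in the summand is $\lesssim\omega_a\omega_b$. So, for every observable and every Wigner matrix,

$$\overline\Psi-\overline\Psi^{\,\rm GOE}\lesssim N^{-1/2}. \tag{12}$$

To evaluate (11), let $V$ be orthonormal. By rotation invariance, the GOE average of $F(E;\{Y+U^TG(z_j)U\}_j)$ depends only on $Y$ and $\Sigma=U^TU$. Denote it by $\mathcal U_N(Y+m\Sigma)$; the complex argument determines both $Y$ and $\Sigma$. Taking $U=V\Sigma^{1/2}$ shows that all derivatives of $\mathcal U_N$ are $\lesssim1$ for bounded arguments with $\Sigma\ge\frac12$.

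At most $4n$ indices have $|V_a|^2>1/4$. Pairs containing one of them contribute $\lesssim N^{-1}$, both to (11) and to (2), and may be dropped. For each other pair we make four replacements.

1. By Lemma 1(iii), pass to $\langle\cdot\rangle_I$. The error is $\lesssim N^{-1}(\omega_a+\omega_b)$.
2. This average is odd in each of the two rows $V_a,V_b$ of $v$. Keep only its bilinear part. The error is $\lesssim|V_a||V_b|(|V_a|^2+|V_b|^2)$.
3. Compute the bilinear coefficient from $f(0,Qv,v^TZv)$ by Lemma 2, and then in the GOE by (12). The error is $\lesssim N^{-1/2}|V_a||V_b|$. By (7), the function to be differentiated is now $\mathcal U_N\big(mV'^TV'+v^T(D+m^{-1})^{-1}v\big)$.
4. Replace $V'^TV'$ by $\mathbf 1$ in the differential of $\mathcal U_N$. The error is as in step 2.

We have $\sum_a|V_a|\le\sqrt{nN}$ and $\sum_a|V_a|^3\le n$, so these errors contribute $\lesssim N^{-1}$ to (11). Moreover,

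$$\partial_\gamma^3\,v^T(D+m^{-1})^{-1}v\,\big|_{\gamma=0}=-6m^4\,(V_a^TV_b+V_b^TV_a).$$

Thus (11) is the energy integral of the differential of $\mathcal U_N$ at $m\mathbf 1$, in the direction $-N^{-3/2}m^4V^T\kappa V$. The second-order Taylor term is $\lesssim N^{-1}$, so

$$\overline F=\int dE\;\mathcal U_N(K_{\rm opt})+O(N^{-1+\epsilon}). \tag{13}$$

The argument of $F$ in $\mathcal U_N(K_{\rm opt})$ is $R+A\,\Xi^{(N)}A$, where $\Xi^{(N)}=(K^{\rm GOE}-{\rm Re}\,m)/\mu$. It remains to prove the theorem for the GOE.

We first pass to unfolded levels. Replace $V$ by a Gaussian matrix with entries of variance $1/N$. Then $V^TV$ has mean $\mathbf 1$ and mean-square fluctuation $O(1/N)$, so Taylor expansion of $\mathcal U_N$ shows that the error is $\lesssim N^{-1}$. Now

$$K(z)=\frac1N\sum_k\frac{\xi_k\xi_k^T}{\lambda_k-z},$$

where the standard Gaussian vectors $\xi_k\in\mathbb R^n$ are independent of each other and of the levels $\lambda_k$.

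Put $x_k=\nu_N(\lambda_k)$ and $y=\nu_N(E)$. Let $\theta\ge0$ be an even smooth cutoff, equal to one near zero and supported in $[-1,1]$. For $L$ a small multiple of $N$, define

$$\Xi_L(\zeta;y)=\frac1\pi\sum_k\xi_k\xi_k^T\,\frac{\theta((x_k-y)/L)}{x_k-y-\zeta}.$$

Then $K(z)-\mu\Xi_L=N^{-1}\sum_kc(\lambda_k)\xi_k\xi_k^T$, where

$$c(\lambda)=\frac1{\lambda-z}-\frac{\theta((\nu_N(\lambda)-y)/L)}{\Delta\,(\nu_N(\lambda)-y-\zeta)} .$$

The two denominators differ by a smooth function that vanishes to second order at $\lambda=E$. Hence $c$ is bounded and of bounded variation, uniformly in $N$. Rigidity gives

$$N^{-1}\sum_kc(\lambda_k)=m-i\mu+O(N^{-1+\epsilon})={\rm Re}\,m+O(N^{-1+\epsilon}).$$

The remainder $N^{-1}\sum_kc(\lambda_k)(\xi_k\xi_k^T-1)$ has mean square $O(1/N)$. Its first-order effect on an admissible function of $\Xi_L$ is, by Gaussian integration by parts, $\lesssim N^{-1}\sum_k(1+|x_k-y|)^{-1}\lesssim N^{-1}$. Therefore, for admissible $\varphi$,

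$$\int dE\,\langle\varphi(E;\{\Xi^{(N)}(z_j)\})\rangle=\int dE\,\langle\varphi(E;\{\Xi_L(\zeta_j;y)\})\rangle+O(N^{-1+\epsilon}). \tag{14}$$

The integral on the right is the average, over the levels, of a functional

$$\Phi(x)=\int\frac{dy}L\,\big\langle\psi(y/L;\{\Xi_L(\zeta_j;y)\})\big\rangle_\xi .$$

Here $\psi$ obeys the same derivative bounds as $\varphi$, and $\Phi$ depends only on the points in a window $[\delta N,(1-\delta)N]$. Let $\langle\cdot\rangle_{N'}$ denote the average over the GOE of size $N'$, unfolded by $\nu_{N'}$.

**Lemma 3.** *For $N\le N'\le2N$ and $0\le\ell\le N'-N$,*

$$\langle\Phi(x-\ell)\rangle_{N'}-\langle\Phi(x)\rangle_N\lesssim N^{-1}.$$

*Proof.* Consider smooth deformations $x\to x+\tau L\,\phi(x/L)$, or compositions of several of them, and make the same substitution in the integration variable $y$. Every $\tau$-derivative of the scalar factor in the $k$-th term of $\Xi_L$ is then $O((1+|x_k-y|)^{-1})$. One further derivative with respect to $x_k$ makes it $O((1+|x_k-y|)^{-2})$.

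By rigidity, unit intervals contain at most $N^\epsilon$ points. Consequently all $\tau$-derivatives of $\Phi$ are $\lesssim1$, and their first $x_k$-derivatives are $\lesssim1/N$. In terms of $\partial_k=\partial/\partial\lambda_k$ and $\mathcal T_\phi=\sum_k\phi(\lambda_k)\partial_k$, this says

$$\mathcal T_\phi\Phi,\quad \mathcal T_{\phi'}\mathcal T_\phi\Phi,\quad\partial_k\Phi,\quad\partial_k\mathcal T_\phi\Phi\ \lesssim1 \tag{15}$$

for smooth $\phi,\phi'$, with constants controlled by their derivatives in the window. By interlacing, (15) also holds after any perturbation of rank one. On the exceptional event all quantities are bounded by powers of $N$, so that event is negligible.

Take a GOE matrix of size $N+1$ with off-diagonal variance $1/N$, and add $\gamma$ to its entry $H_{00}$. Unfold with $\nu_N$, and denote the average by $\langle\cdot\rangle^\gamma$. As $\gamma\to\pm\infty$ one level escapes, and $\langle\Phi\rangle^\gamma\to\langle\Phi\rangle_N$.

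Given the levels, the zeroth components $u_k$ of the eigenvectors have density proportional to $\exp(N\gamma H_{00}/2)$ on the unit sphere, where $H_{00}=\sum_k\lambda_ku_k^2$. The tangent field $u_k(e_k-u_ku)$ has divergence $1-(N+1)u_k^2$. For a function $\Psi$ of the levels, integration by parts gives

$$\big\langle\big[1-(N+1)u_k^2+N\gamma u_k^2(\lambda_k-H_{00})\big]\Psi\big\rangle^\gamma=0 .$$

Multiplication by $H_{00}-\gamma$ under the average acts as $(2/N)\partial_\gamma$. Hence

$$\langle\Psi\rangle^\gamma=N\langle(1-\gamma\lambda_k+\gamma^2)u_k^2\Psi\rangle^\gamma+(1+2\gamma\partial_\gamma)\langle u_k^2\Psi\rangle^\gamma. \tag{16}$$

Put $g=(1-\gamma\lambda+\gamma^2)^{-1}$. In the window, $g$, $\gamma\partial_\gamma g$ and their $\lambda$-derivatives are $O((1+|\gamma|)^{-2})$. For a function $\phi(\gamma,\lambda)$ define

$$\mathcal A[\phi]=\Big\langle\sum_ku_k^2\,\phi(\gamma,\lambda_k)\,\partial_k\Phi\Big\rangle^\gamma .$$

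Then $\mathcal A[1]=\partial_\gamma\langle\Phi\rangle^\gamma$. Since $\sum_ku_k^2=1$, (15) gives $\mathcal A[\phi]\lesssim\sup_\lambda|\phi|$, the supremum being over the window. Insert $\Psi=\phi g\,\partial_k\Phi$ in (16), with the $\gamma$ in $\phi g$ held fixed, and sum over $k$:

$$N\mathcal A[\phi]=\langle\mathcal T_{\phi g}\Phi\rangle^\gamma+\mathcal A[\phi^\sharp]-2\partial_\gamma\big(\gamma\mathcal A[\phi g]\big),\qquad\phi^\sharp=(1+2\gamma\partial_\gamma)(\phi g). \tag{17}$$

Integrating (17) with $\phi=1$ shows that $\langle\Phi\rangle^\gamma-\langle\Phi\rangle^0\lesssim N^{-1}$, uniformly in $\gamma$. By (15), the same holds with $\mathcal T_{\phi'}\Phi$ in place of $\Phi$. Integrating (17) with $\phi=1^\sharp$ shows that $\int_0^\infty\mathcal A[1^\sharp]\,d\gamma\lesssim N^{-1}$. We feed both facts back into (17) with $\phi=1$. The boundary terms vanish at $\gamma=0$ and $\gamma=\infty$, and we find

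$$\langle\Phi\rangle_N=\big\langle\Phi+N^{-1}\mathcal T_{\hat g}\Phi\big\rangle^0+O(N^{-2+\epsilon}),\qquad\hat g=\int_0^\infty g\,d\gamma=\frac{\pi-\vartheta}{\sin\vartheta},$$

where $\lambda=2\cos\vartheta$.

By (15), the right side is, to the same accuracy, the average of $\Phi$ at the displaced points $\nu_N(\lambda_k)+1-\vartheta_k/\pi$. Now $\nu_N=N(\pi-\vartheta+\sin\vartheta\cos\vartheta)/\pi$. The correct unfolding of the larger matrix is therefore

$$\nu_{N+1}\big(\lambda\sqrt{N/(N+1)}\big)=\nu_N(\lambda)+1-\vartheta/\pi+O(1/N).$$

The last term is a smooth deformation with $\tau=O(N^{-2})$. We conclude that $\langle\Phi(x)\rangle_{N+1}-\langle\Phi(x)\rangle_N\lesssim N^{-2}$.

Letting $\gamma\to-\infty$ instead gives the displacement $-\vartheta/\pi$, and so $\langle\Phi(x-1)\rangle_{N+1}-\langle\Phi(x)\rangle_N\lesssim N^{-2}$. For integer $\ell$, take $\ell$ steps of the second kind and $N'-N-\ell$ of the first. The window stays in the bulk throughout. A fractional shift costs $\lesssim N^{-1}$. ∎

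To finish, let $\varphi$ be independent of $E$. Let $\chi$ be a smooth probability density with compact support in $(0,1)$, and put

$$\mathcal V_N(\varphi,\chi)=\int dt\,\chi(t)\,\langle\varphi(\{\Xi_L(\zeta_j;Nt)\})\rangle_N .$$

By (14), the choice of $L$ affects this only by $\lesssim N^{-1}$.

Apply Lemma 3 with $N'=2N$, and average over $\ell/N$ with a second such density $\chi'$. The result is symmetric in $\chi$ and $\chi'$, so the choice of $\chi$ also matters only by $\lesssim N^{-1}$. Lemma 3 with $\ell=0$ then gives $\mathcal V_{N'}-\mathcal V_N\lesssim N^{-1}$ for $N\le N'\le2N$. Summing over dyadic scales, $\mathcal V_N$ converges with error $\lesssim N^{-1}$. We define $\langle\varphi\rangle_\star$ as its limit.

If $\varphi$ depends on $E$, apply Lemma 3 to the right side of (14) and again average over $\ell$. At each fixed $y$, the integral over $\ell$ is of the form $\mathcal V_{2N}$, so it equals $\langle\varphi(E;\cdot)\rangle_\star+O(N^{-1+\epsilon})$. Together with (13), this proves the theorem. ∎

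We now apply the theorem to the total cross section. Since $\langle\cdot\rangle_\star$ is the GOE limit, its two-point function can be taken from the literature.

Let $\zeta_\pm=\pm w/2+i\eta$ with $\eta>0$, and let $\mathcal S=(1+i\Xi)(1-i\Xi)^{-1}$ be the ideally coupled scattering matrix. We use two published results.

The first is that the joint law of $\mathcal S_\pm$ is invariant under $\mathcal S\to\mathsf U\mathcal S\mathsf U^T$ for unitary $\mathsf U$ [20].

The second is the VWZ formula [4]. Put $s_a=\sqrt{1-T_a}$ and $\mathcal Z=\mathcal S\,(1+{\rm diag}(s_a)\,\mathcal S)^{-1}$, so that $\sqrt{T_aT_b}\,\mathcal Z_{ab}$ is the fluctuating $S$-matrix for transmission coefficients $T_a$. Then $\langle\mathcal Z_\pm\rangle_\star=0$, $\langle\mathcal Z_+\otimes\mathcal Z_-\rangle_\star=0$, and

$$\langle\mathcal Z_{+,ab}\,\mathcal Z^*_{-,cd}\rangle_\star=\tfrac18\,\mathcal I\big[\delta_{ab}\delta_{cd}\,s_as_c\Lambda_a\Lambda_c+(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})\Pi_{ab}\big], \tag{18}$$

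where

$$\mathcal I[\,\cdot\,]=\int_0^1\!dt_0\int_0^\infty\!dt_1\int_0^\infty\!dt_2\,\frac{t_0(1-t_0)|t_1-t_2|\,e^{i\pi(w+2i\eta)(2t_0+t_1+t_2)}}{\prod_{j=1,2}\sqrt{t_j(1+t_j)}\,(t_0+t_j)^2}\prod_c\frac{1-T_ct_0}{\sqrt{(1+T_ct_1)(1+T_ct_2)}}\;[\,\cdot\,],$$

$$\Lambda_a=\frac{2t_0}{1-T_at_0}+\sum_{j=1,2}\frac{t_j}{1+T_at_j},\qquad\Pi_{ab}=\frac{2t_0(1-t_0)}{(1-T_at_0)(1-T_bt_0)}+\sum_{j=1,2}\frac{t_j(1+t_j)}{(1+T_at_j)(1+T_bt_j)} .$$

For $\eta>0$ these formulae extend by continuity to closed channels, $T_a=0$.

Set $P=(1-i\Gamma K_{\rm opt})^{-1}$ and $S_0=1-2AP\Gamma A$. The matrix $S_0$ is symmetric. It is also a contraction: for invertible $\Gamma$ it is the Cayley transform of $A^{-1}(\Gamma^{-1}-iR)A^{-1}$, which has positive Hermitian part, and the general case follows by continuity. Its Takagi factorisation defines the parameters

$$S_0=\mathsf U^T{\rm diag}\big(\sqrt{1-T_a}\big)\,\mathsf U,\qquad b=\mathsf U^*APq, \tag{19}$$

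where the star denotes complex conjugation.

For $K=R+A\Xi A$ we have $K-K_{\rm opt}=-2iA\mathcal S(1+\mathcal S)^{-1}A$. The resolvent identity then gives

$$(1-iK\Gamma)^{-1}K-(1-iK_{\rm opt}\Gamma)^{-1}K_{\rm opt}=-2i\,P^TA\,\mathcal S(1+S_0\mathcal S)^{-1}AP .$$

Let $\sigma_{\rm opt}(E)$ be (1) evaluated at $K_{\rm opt}$, and put $\delta\sigma=\sigma-\sigma_{\rm opt}$. By unitary invariance, $\delta\sigma$ has the limiting law of $\pi^{-1}{\rm Im}(-2i\,b^T\mathcal Zb)$, jointly at the two energies. Equations (3) and (18) now yield the following.

**Corollary.** *For every Wigner matrix, every fixed $w$ and $\eta>0$, and every smooth window $\chi$ with compact support in $(-2,2)$, the mean $\overline{\chi\,\delta\sigma}$ is $O(N^{-1+\epsilon})$, and*

$$\int dE\,\chi(E)\,\langle\delta\sigma(z_+)\,\delta\sigma(z_-)\rangle=\int dE\,\chi(E)\,C(E,w)+O(N^{-1+\epsilon}),$$

$$C(E,w)=\frac1{4\pi^2}\,{\rm Re}\;\mathcal I\Big[\,\Big|\sum_a\sqrt{1-T_a}\;b_a^2\,\Lambda_a\Big|^2+2\sum_{a,c}|b_a|^2|b_c|^2\,\Pi_{ac}\Big], \tag{20}$$

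*with $T_a$ and $b$ given by (2) and (19).*

In the setting of [3] one has $\kappa=0$, $E=0$ and mutually orthogonal coupling vectors. For $\pi\|W_a\|^2\le1$ this gives $T_0=0$, $b_0^2=\|\alpha^{\rm in}\|^2$ and $b_a^2=-\frac\pi4T_a(\alpha_a^{\rm out})^2$. Equation (20) then reduces to equation (15) of [3], in the energy representation and up to overall normalisation.

Two comments are in order. The first concerns sharpness. The skewness term in (2) cannot be dropped: for a uniform vector $V=N^{-1/2}(1,\dots,1)^T$ and equal third moments $\kappa_{ab}=\kappa_0$, it equals $-\kappa_0m^4N^{-1/2}$ to leading order.

Nor can the error in (3) be $o(1/N)$. Take $V=e_1$ and $F=\chi(E)\,{\rm Re}(K-m)^2$. Compare the GOE with the ensemble in which the off-diagonal entries of the first row are random signs $\pm N^{-1/2}$. Both have $K_{\rm opt}=m$, and by (5) their averages differ by

$$-\frac{2}{4!\,N^2}\sum_{c\ne1}\int_0^1d(t^2)\int dE\,\langle\partial_{1c}^4F\rangle_t+O(N^{-3/2+\epsilon}).$$

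The integrand is the real part of a polynomial in entries of $G(z)$. Analyticity and integration by parts in $E$ allow us to raise ${\rm Im}\,z$ to $N^{-1/2}$ at a cost $\lesssim N^{-1/2}$. There the local law replaces the $\{1,c\}$ block of $G$ by $m\mathbf 1$. Adding $\gamma$ to $H_{1c}$ turns $K$ into $m/(1-\gamma^2m^2)$, so $\partial_{1c}^4(K-m)^2$ becomes $24m^6$. The two averages thus differ by

$$-\frac2N\int dE\,\chi(E)\,{\rm Re}\,m^6+o(1/N),$$

which is of order $1/N$ for a suitable window.

The second comment concerns scope. The theorem gives the same accuracy for correlations of any order, including those of partial cross sections, for which $\eta$ acts as a uniform absorption. It does not evaluate these higher limits in closed form. The number of channels, the resolution $\eta>0$ and the averaging window are held fixed as $N$ grows, and no rate is claimed at $\eta=0$ or at a single energy.
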